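# A short proof of the sharp bound on weak oddness in terms of resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allie recently proved that every snark $G$ satisfies $\omega'(G)<2r(G)$, where $\omega'$ is the weak oddness and $r$ is the resistance. We give a one-page proof from first principles, which modifies a single colour class along disjoint paths and extends the resulting matching to an even factor. We also show that for every $k\ge2$ some snark has $r=k$ and $\omega'=2k-2$. The bound is therefore best possible, which answers a question of Allie.

## 1. Introduction

Graphs are finite and, apart from one auxiliary multigraph, loopless. Let $G$ be a cubic graph.

- The *resistance* $r(G)$ is the least number of edges whose deletion leaves a 3-edge-colourable graph.
- An *even factor* of $G$ is a spanning subgraph with all degrees even. Its components are cycles and isolated vertices.
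- The *weak oddness* $\omega'(G)$ is the least number of components of odd order in an even factor of $G$.

As in [1], a *snark* is a bridgeless cubic graph that is not 3-edge-colourable.

### Previous results

Lukoťka and Mazák [6] showed that $\omega'(G)-r(G)$ can be arbitrarily large. Fiol, Mazzuoccolo and Steffen [4] conjectured that $\omega'(G)\le 2r(G)$ for every bridgeless cubic graph, and proved that $r(G)=3$ implies $\omega'(G)=4$. They made the same conjecture for the *oddness*, which is defined using 2-factors in place of even factors. Allie [2] disproved that version.

In November 2026, Allie [1] settled the conjecture for weak oddness by proving that $\omega'(G)<2r(G)$ for every snark. He asked whether this bound is asymptotically sharp [1, Problem 1].

To my knowledge, his is the only previous proof. It starts from Steffen's structural results on minimal 4-edge-colourings [7] and splices Kempe chains of two different colour pairs into "meta-Kempe chains". It then removes their self-intersections, controls their mutual intersections by a separate lemma, and recolours according to four local configurations.

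### What is new

The main contribution is a much shorter proof of Allie's theorem, in the following form.

**Theorem 1.** *If a cubic graph $G$ is not 3-edge-colourable, then $\omega'(G)\le 2r(G)-2$.*

Since $G$ has even order, $\omega'(G)$ is even, so this inequality is equivalent to $\omega'(G)<2r(G)$. Bridges and parallel edges are allowed.

Exchanging colours along parts of Kempe chains is an idea from [4] and [1], and [1] also uses a forest and a parity argument. The simplification comes from a change of target. Allie turns a colour class into the *complement* of an even factor, whereas we turn it into a large matching *contained in* an even factor. This needs exchanges for only one pair of colours, so the paths involved are disjoint and there are no intersections to analyse. No structure theory of minimal colourings is needed.

We also answer Allie's question.

**Theorem 2.** *For every $k\ge2$ there is a simple snark $G_k$ with $r(G_k)=k$ and $\omega'(G_k)=2k-2$.*

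Section 2 contains the entire proof of Theorem 1. Section 3 proves Theorem 2.

## 2. Proof of Theorem 1

We use one standard fact.

> $(*)$ If $H$ is connected and $S\subseteq V(H)$ has even size, then some $J\subseteq E(H)$ has odd degree exactly at the vertices of $S$.

To see this, pair up the vertices of $S$, join each pair by a path, and take the symmetric difference of these paths.

Let $r=r(G)\ge 1$. Choose a set $A$ of $r$ edges and a proper edge-colouring of $G-A$ with colours $1,2,3$. Let $M$ be the matching of colour 1, and let $U$ be the set of vertices that $M$ misses. Let $H_1,\dots,H_c$, where $c\ge1$, be the components of $G-M$ that contain an edge of $A$. Let $W$ be the set of vertices outside these components.

No edge of $A$ has an end in $W$. So every vertex of $W$ sees all three colours, and its edges of colours 2 and 3 stay inside $W$. These edges form two perfect matchings $N_2$ and $N_3$ of $W$.

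**Step 1: a count.** We claim that

$$|U|+2c\le 2r. \tag{1}$$

Suppose $H_i$ contains $a_i\ge1$ edges of $A$ and $u_i$ vertices of $U$. Every vertex of $U$ is an end of an edge of $A$. No edge of $A$ has both ends in $U$, since it could then be given colour 1, contrary to the minimality of $A$. Hence $u_i\le a_i<2a_i$.

In $G-M$, the vertices of $U$ have degree 3 and all others have degree 2, so $u_i$ is even. Thus $u_i+2\le 2a_i$, and summing over $i$ gives (1).

**Step 2: a new matching.** In the spanning subgraph with edge set $M\cup N_3$, the vertices of $W$ have degree 2, those of $U$ have degree 0, and all others have degree 1. Its nontrivial components are therefore cycles and paths. Call these paths *links*. The ends of the links are exactly the vertices of $H_1\cup\dots\cup H_c$ outside $U$. Each link alternates between $M$ and $N_3$, and begins and ends with an edge of $M$.

Form a multigraph with vertices $H_1,\dots,H_c$ and one edge for each link, joining the components that contain its ends. Repeatedly discard the edges of a cycle, counting loops and 2-cycles as cycles, until a forest remains. At most $c-1$ links remain, and the discarded links have an even number of ends in each $H_i$.

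Let $L\subseteq E(G)$ be the union of the edge sets of the remaining links, and put

$$M'=M\mathbin{\triangle}L .$$

Then $M'\subseteq M\cup N_3$ is a matching, and it misses exactly $U$ and the ends of the remaining links. Consequently:

- **(a)** $M'$ misses at most $|U|+2(c-1)\le 2r-2$ vertices, by (1).
- **(b)** $M'$ covers $W$.
- **(c)** The set $S_i$ of vertices of $H_i$ covered by $M'$ has even size, since it consists of the ends in $H_i$ of the discarded links.

**Step 3: the even factor.** By (c) and $(*)$, choose $J_i\subseteq E(H_i)$ with odd degree exactly at the vertices of $S_i$. Let $F$ be the spanning subgraph of $G$ whose edge set is the disjoint union

$$M'\cup N_2\cup J_1\cup\dots\cup J_c .$$

By (b), each vertex of $W$ has degree 2 in $F$, with one edge from $M'$ and one from $N_2$. At each vertex of $H_i$, the degrees in $M'$ and in $J_i$ have the same parity. So $F$ is an even factor.

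Since $F$ contains the matching $M'$, every odd component of $F$ contains a vertex missed by $M'$. By (a), $F$ has at most $2r-2$ odd components. $\qquad\blacksquare$

## 3. Proof of Theorem 2

The graphs below are a simplified form of those used by Allie [3], building on [2], to separate oddness from resistance. The new point is the determination of their weak oddness. The colouring property of the building block is classical and underlies the dot product of snarks [5]. We include its proof.

### Construction

A *block* is an 8-cycle $v_0v_1\dots v_7$ with the chords $v_1v_5$ and $v_3v_7$. Adding two adjacent vertices $x$ and $y$, with $x$ joined to $v_0,v_4$ and $y$ joined to $v_2,v_6$, gives the Petersen graph, which is not 3-edge-colourable.

Arrange $k(2k-2)$ blocks in cyclic order. Join $v_2$ and $v_6$ of each block to $v_0$ and $v_4$, respectively, of the next block. Call each such pair of edges a *connector*, and call the resulting cubic graph $R$.

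Split the ring into $k$ *segments*, each consisting of $2k-2$ consecutive blocks. Subdivide one edge of the connector between segments $i$ and $i+1$ with a new vertex $\ell_i$, taking indices modulo $k$. Finally, add a tree $T$ whose leaves are $\ell_1,\dots,\ell_k$ and whose $k-2$ inner vertices are new and have degree 3. For $k=2$, the tree is a single edge. Let $e_i$ be the edge of $T$ at $\ell_i$.

The resulting graph $G_k$ is simple and cubic. It is bridgeless, because $R$ is 2-edge-connected and every edge of $T$ lies on a path in $T$ between two leaves.

### The resistance is at most $k$

Properly 3-edge-colour $T$. In each block of $R$, give colour 2 to $v_1v_2$, $v_3v_4$, $v_5v_6$ and $v_7v_0$. The other edges of $R$ form disjoint 8-cycles, one for each connector. Each consists of the connector, the path $v_2v_3v_7v_6$ before it, and the path $v_0v_1v_5v_4$ after it.

Colour each of these cycles alternately with 1 and 3, in such a way that the edge to be subdivided by $\ell_i$ gets a colour different from that of $e_i$. After subdividing, keep this colour on one half of the edge and delete the other half. This properly colours $G_k$ with $k$ edges deleted, so $r(G_k)\le k$.

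### The weak oddness is at least $2k-2$

Suppose that an even factor $F$ has fewer than $2k-2$ odd components. Mark one vertex in each odd component. Give colour 3 to the edges outside $F$. Colour each cycle of $F$ alternately with 1 and 2, starting and ending at the marked vertex if the cycle is odd. Every unmarked vertex then sees all three colours.

Identify the colours with the nonzero elements of $\mathbb Z_2^2$, so that they sum to zero at every unmarked vertex. Write $\delta(X)$ for the set of edges with exactly one end in a vertex set $X$. Summing over the vertices of $X$ gives the usual parity lemma:

> $(**)$ If $X$ contains no marked vertex, then the colours on $\delta(X)$ sum to zero.

There are fewer than $2k-2$ marked vertices, so each segment $i$ contains a block $B_i$ with no marked vertex. Let $P_i$ be the pair of edges leaving $B_i$ at $v_0$ and $v_4$, and let $s$ be the sum of their colours. By $(**)$, the colours of the edges leaving $B_i$ at $v_2$ and $v_6$ also sum to $s$. If $s\ne0$, then giving colour $s$ to $xy$ would complete a proper 3-edge-colouring of the Petersen graph. So $s=0$, and the two edges of $P_i$ have the same colour. In particular, $F$ contains both of them or neither.

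Let $X_i$ consist of $\ell_i$ and the vertices of all blocks from $B_i$ up to, but not including, $B_{i+1}$. The sets $X_1,\dots,X_k$ are disjoint, and

$$\delta(X_i)=P_i\cup P_{i+1}\cup\{e_i\}.$$

This has two consequences.

1. The colours on $\delta(X_i)$ sum to the colour of $e_i$, which is nonzero. By $(**)$, each $X_i$ contains a marked vertex.
2. An even factor contains an even number of edges of every cut, so $e_i\notin F$ for every $i$. A cycle of $F$ through an inner vertex of $T$ would therefore lie inside $T$, which is impossible. So all $k-2$ inner vertices of $T$ are isolated in $F$, and hence marked.

This gives $k+(k-2)$ distinct marked vertices, a contradiction. Hence $\omega'(G_k)\ge 2k-2$.

### Conclusion

A 3-edge-colourable cubic graph has weak oddness 0, so $G_k$ is a snark. By Theorem 1,

$$2k-2\le\omega'(G_k)\le 2r(G_k)-2\le 2k-2 .$$

Thus $r(G_k)=k$ and $\omega'(G_k)=2k-2$. $\qquad\blacksquare$
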